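# Belyi functions of minimal growth on affine curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishop and Rempe proved that every non-compact Riemann surface carries a Belyi function, with no bound on its growth. We determine how slowly such a function can grow on an affine curve. Every curve of genus $g$ with $n\ge1$ punctures carries one whose Nevanlinna characteristic is eventually at most $C\frac{(g+n)^2}{n}\log^2r$, where $C$ is absolute. For almost every curve only the value of $C$ can be improved. We also find, up to absolute constants, the Hausdorff dimension of the set of curves that admit a smaller coefficient.

## 1. Introduction

Let $X$ be a compact Riemann surface of genus $g$ and let $Y=X\setminus\{p_1,\dots,p_n\}$, where $n\ge1$. We assume that $2g-2+n>0$, which excludes only $\mathbb C$ and $\mathbb C^*$. These surfaces form a moduli space $\mathcal M_{g,n}$ of complex dimension
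$$d:=3g-3+n .$$
Distances and Hausdorff dimension in $\mathcal M_{g,n}$ refer to the Teichmüller metric.

Choose disjoint coordinate discs $\{|z_k|\le1\}$ centred at the points $p_k$. For $r\ge1$ let $Y(r)$ be the complement of the discs $\{|z_k|<1/r\}$. If $f$ is meromorphic on $Y$, its *characteristic* is
$$T(r,f):=\int_1^rA(\rho,f)\,\frac{d\rho}{\rho}.$$
Here $A(\rho,f)$ is the spherical area of $f(Y(\rho))$, counted with multiplicity, the sphere having area one. The rational functions are those with $T(r,f)=O(\log r)$.

### 1.1. Belyi functions

As in [BR], a *Belyi function* is a holomorphic branched covering of the sphere that is branched only over $0$, $1$ and $\infty$. "Branched covering" means that each point of the sphere lies in a disc whose preimage is a disjoint union of properly mapped discs. On $Y$ such a function has an essential singularity at every puncture.

In the compact case, existence is an arithmetic matter [Be].

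**Belyi's theorem.** *A compact Riemann surface carries a Belyi function if and only if it is defined over $\overline{\mathbb Q}$.*

Bishop and Rempe [BR] discovered that one puncture removes the obstruction.

**Theorem BR.** *Every non-compact Riemann surface carries a Belyi function.*

This was new even for the four-punctured sphere. The growth of Belyi functions has been studied in the plane. Langley [La] obtained a lower bound with an absolute constant, and Eremenko [Er] found its best value.

**Theorem LE.** *A transcendental meromorphic function on $\mathbb C$ with at most three singular values satisfies $\liminf T(r,f)/\log^2r\ge\sqrt3/(2\pi)$. The constant is sharp.*

### 1.2. The growth problem

The plane has no moduli, so an extremal function can be built there from a periodic pattern. On a general $Y$, the discrete pattern of a Belyi function must encode $d$ arbitrary complex numbers exactly. The proof of Theorem BR achieves this by refining the pattern as much as each stage demands, and it gives no growth estimate.

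**Problem.** *Does every affine curve carry a Belyi function of finite order? If so, what is the least possible growth, and how does it depend on the curve?*

To our knowledge the first question has been open for general curves of every type with $d>0$. The corresponding question for the Gunning–Narasimhan theorem on functions without critical points was answered by Forstnerič and Ohsawa [FO].

Put
$$\underline\sigma(Y):=\inf_f\ \liminf_{r\to\infty}\frac{T(r,f)}{\log^2r},\qquad \overline\sigma(Y):=\inf_f\ \limsup_{r\to\infty}\frac{T(r,f)}{\log^2r},$$
where $f$ runs over the Belyi functions on $Y$. These quantities do not depend on the coordinates $z_k$.

### 1.3. Statement of results

In the next two theorems $C$ is an absolute constant.

**Theorem 1.** *For every $Y\in\mathcal M_{g,n}$,*
$$\frac n{600}\ \le\ \underline\sigma(Y)\ \le\ \overline\sigma(Y)\ \le\ C\,\frac{(g+n)^2}{n}.$$

In particular, every such curve carries a Belyi function of order zero. Our second theorem measures how many curves can improve on the upper bound.

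**Theorem 2.** *For every $s>0$,*
$$\dim\{Y\in\mathcal M_{g,n}:\underline\sigma(Y)\le s\}\ \le\ 20\sqrt{ns}. \tag{1}$$
*For every $s\ge Cn$,*
$$\dim\{Y\in\mathcal M_{g,n}:\overline\sigma(Y)\le s\}\ \ge\ \min\big\{2d,\ \sqrt{ns/C}\big\}. \tag{2}$$

The set in (1) is Lebesgue null when $s<d^2/(100n)$. Since $\max\{d,n\}\ge(g+n)/2$, the two theorems give the following.

**Corollary.** *For almost every $Y\in\mathcal M_{g,n}$,*
$$\frac{(g+n)^2}{2400\,n}\ \le\ \underline\sigma(Y)\ \le\ \overline\sigma(Y)\ \le\ C\,\frac{(g+n)^2}{n}.$$

So on a typical once-punctured curve the least growth has order $g^2\log^2r$.

Both existence statements follow from the Realisation Principle of Section 3. Its proof alternately extends a triangulation and re-embeds it, a scheme due to Bishop and Rempe. The new point is that each round can be carried out with a fixed number of triangles. For this we solve the Beltrami equation on a cylinder so that the solution decays very quickly away from the puncture (Section 4).

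The remaining bounds are proved in Section 6 by counting triangulations. Such counts were compared with covering numbers of moduli space, for closed surfaces, in [FKM] and [Va].

## 2. Preliminaries

We write $a\ll b$ for $a=O(b)$. The standard facts on quasiconformal maps and Teichmüller spaces that we use can be found in [Ah] and [Hu].

### 2.1. Equilateral surfaces

An *equilateral surface* is an oriented surface glued edge to edge from unit equilateral triangles, with finitely many at each vertex. It has a natural complex structure.

Subdivide each triangle barycentrically and map the six pieces conformally onto half-planes. By Schwarz reflection this defines a Belyi function $f$; see [BR, Proposition 2.7]. Each triangle covers the sphere three times. So if the surface is $Y$, then
$$A(r,f)\le3\,\#\{\text{triangles meeting }Y(r)\}. \tag{3}$$

Conversely, let $f$ be a Belyi function on $Y$. A *tile* is the closure of a component of the preimage of the upper or lower half-plane. Tiles are compact and locally finite, and $f$ maps each homeomorphically onto a closed hemisphere. Identifying each half-plane with an equilateral triangle makes $Y$ an equilateral surface whose triangles are the tiles.

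For $a\in\{0,1,\infty\}$, let $\Omega_a$ be the sphere slit along the real arc that joins the other two values and avoids $a$. Each component of $f^{-1}(\Omega_a)$ is a disc containing exactly one preimage of $a$. It is the *open star* of that vertex.

### 2.2. Deformations near the punctures

From now on we take $z_k=e^{2\pi i(\tau-i)}$. Here $\tau$ is a coordinate on the upper half-plane covering $Y$ in which a loop around $p_k$ acts by $\tau\mapsto\tau+1$. The discs $\{|z_k|\le1\}$ are embedded and disjoint, and $z_k$ is unique up to rotation.

**Lemma 1.** *Let $F:Y\to Y'$ be quasiconformal, with Beltrami coefficient bounded by a sufficiently small $\varepsilon$. After a rotation of $z_k'$,*
$$\Big|\log\frac{z_k'\circ F}{z_k}\Big|\ll\varepsilon\log\frac1{|z_k|}\qquad\text{for }|z_k|\le\tfrac12 .$$

*Proof.* The map lifts to a quasiconformal self-map of the punctured unit disc, with coordinate $w=e^{2\pi i\tau}$. After reflection and rotation it becomes a map of the sphere fixing $0$, $1$ and $\infty$. By Teichmüller's distortion theorem it moves points a distance $O(\varepsilon)$ in the hyperbolic metric of $\mathbb C\setminus\{0,1\}$. For $|w|\le1/2$ this metric is comparable to $|dw|/(|w|\log(1/|w|))$. ∎

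Call $Y'\in\mathcal M_{g,n}$ a *$t$-continuation* of $Y$ if the interior of $Y(1/t)$ has a conformal embedding $h$ in $Y'$ such that each curve $h(\{|z_k|=1\})$ bounds a once-punctured disc containing $h(\{t<|z_k|<1\})$.

**Lemma 2.** *Let $J\ge1$ be an integer and let $t$ be small in terms of $J$. The $t$-continuations of $Y$ can be covered by $O(t^{-nJ(J-1)})$ sets of diameter $O(t^J)$. All of them are within distance $O(t)$ of $Y$. The constants depend only on $n$ and $J$.*

*Proof.* Fill in the puncture of the $k$-th disc, and use $h$ to glue this disc to $\{|z|>t\}\cup\{\infty\}$. The result is a sphere. Uniformise it so that the puncture goes to $0$ and the map is $z+O(1)$ at infinity. On $\{|z|>t\}$ this gives a univalent function
$$W_k(z)=z+\sum_{l\ge1}a_{k,l}\,z^{1-l}$$
which omits $0$. The classical coefficient bounds for such functions give $|a_{k,l}|\le2t^l$. The surface $Y'$ is recovered by gluing to $Y(1)$, by means of the $W_k$, the interiors of the curves $W_k(\{|z|=1\})$ with $0$ removed.

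Suppose that two continuations satisfy $|a_{k,l}-\tilde a_{k,l}|\le t^J$ for all $k$ and all $l<J$. Then $W_k-\widetilde W_k=O(t^J)$ on $\{|z|\ge1/4\}$. So $\widetilde W_k\circ W_k^{-1}$ is $O(t^J)$-close to the identity in $C^1$ on $\{|w|\ge1/2\}$. Cut it off so that it is the identity for $|w|\le0.6$ and is unchanged for $|w|\ge0.7$. With the identity on $Y(1)$, this gives a map between the two surfaces whose Beltrami coefficient is $O(t^J)$.

The number of classes needed is therefore
$$\ll\prod_{l=1}^{J-1}t^{-2n(J-l)}=t^{-nJ(J-1)}.$$
For $J=1$ there is a single class, and it contains $Y$. ∎

## 3. A realisation principle

The cotangent space to Teichmüller space at $Y$ is the space $Q(Y)$ of holomorphic quadratic differentials on $Y$ with at most simple poles at the punctures.

Let $\Phi=(\Phi_1,\dots,\Phi_b)$ be a holomorphic map from a neighbourhood of $Y_0$ in Teichmüller space to $\mathbb C^b$, and let $m\ge2$ be an integer. Say that $\Phi$ has *depth $m$ at $Y_0$* if no non-trivial linear combination of $d\Phi_1,\dots,d\Phi_b\in Q(Y_0)$ vanishes to order at least $m-1$ at every puncture. This includes the requirement that these differentials are linearly independent.

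**Theorem 3 (Realisation Principle).** *There is an absolute constant $C_0$ with the following property. If $\Phi$ has depth $m$ at $Y_0$, then every neighbourhood of $Y_0$ contains a surface $Y$ with $\Phi(Y)=\Phi(Y_0)$ which carries a Belyi function $f$ satisfying*
$$\limsup_{r\to\infty}\frac{T(r,f)}{\log^2r}\le C_0\,nm^2 .$$

We now deduce the existence statements, with $C=16C_0$.

### 3.1. The upper bound in Theorem 1

Let $\Phi$ be a full system of local coordinates at $Y_0$ and put $m=\lfloor4g/n\rfloor+2$. The divisor of a non-zero quadratic differential has degree $4g-4<n(m-1)$, so $\Phi$ has depth $m$. As $\Phi$ is injective, the surface given by Theorem 3 is $Y_0$ itself. Finally $nm^2\le16(g+n)^2/n$. ∎

### 3.2. Proof of (2)

Put $m=\lfloor\sqrt{s/(C_0n)}\rfloor\ge2$. Let $Q_m\subset Q(Y_0)$ consist of the differentials that vanish to order at least $m-1$ at every puncture. We first choose $Y_0$ so that $Q_m$ has codimension $b:=\min\{d,nm\}$.

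If $g\le1$, then $Q_m=0$ and $d\le n$, so any $Y_0$ will do. Suppose that $g\ge2$. The Wronskian of a linear system $V$ is not identically zero. So vanishing to order $m-1$ at a general point imposes $\min\{\dim V,m-1\}$ conditions on $V$. Start with the holomorphic quadratic differentials on $X$ and choose the punctures one at a time. This gives $\dim Q_m=\max\{0,3g-3-n(m-1)\}$, as required.

Choose $\Phi$ so that its differentials form a basis of a complement of $Q_m$. Then $\Phi$ is a submersion and has depth $m$ at every point near $Y_0$. By Theorem 3, the image under $\Phi$ of the nearby surfaces with $\overline\sigma\le s$ contains an open subset of $\mathbb C^b$. Since $\Phi$ is locally Lipschitz, these surfaces form a set of dimension at least $2b$. The projection to $\mathcal M_{g,n}$ is locally a quotient by a finite group, so it preserves dimension. Since $2nm\ge\sqrt{ns/C_0}$, we obtain (2). ∎

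## 4. Two correction lemmas

Let $\mathcal C=\mathbb C/m\mathbb Z$, with coordinate $\zeta=x+iy$. The first lemma removes a thinly supported dilatation on $\mathcal C$ while leaving the part far below it almost undisturbed. It is the classical singular integral method [Ah, Chapter V], with a weighted Cauchy kernel. The constants do not depend on $m$.

**Lemma 3.** *Given $\kappa<1$ and $\eta>0$, there is $\theta=\theta(\kappa,\eta)>0$ with the following property. Let $Z\subset\{|y|\le1\}$ meet each vertical strip of width one in area at most $\theta$. Let $\mu$ be measurable on $\mathcal C$, bounded by $\kappa$, and zero off $Z$. Then there is a continuous $u\in W^{1,2}_{\rm loc}(\mathcal C)$ such that*
$$u_{\bar\zeta}=\mu\,(1+u_\zeta),\qquad\text{and}\qquad|u|\le\eta\min\{1,e^{20y}\}\quad\text{for }y\le10 .$$

*Proof.* We work with periodic functions on $\mathbb C$. Put
$$E(\zeta):=\frac{e^{-22i\zeta}}{\pi\zeta}\Big(\frac{\sin\zeta}{\zeta}\Big)^2 .$$
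Then $E(\zeta)-1/(\pi\zeta)$ is entire, and
$$|E(\zeta)|\ll\frac{\min\{1,e^{20y}\}}{|\zeta|(1+|\zeta|)^2}\qquad(y\le11). \tag{4}$$
By Cauchy's estimate, $|E'(\zeta)|\ll|\zeta|^{-3}$ for $|\zeta|\ge1$ and $|y|\le2$.

Let $\mathcal B$ be the Beurling transform, with kernel $-1/(\pi\zeta^2)$. Its norm on $L^p$ tends to $1$ as $p\to2$, so we may fix $p>2$ with $\kappa\|\mathcal B\|_p<1$.

For $a\in\mathbb R$ let $\rho_a(\zeta)$ equal $1$ for $|x-a|\le1$, vanish for $|x-a|\ge2$, and be linear in $x$ in between. Consider the Banach space of periodic functions $v$ that vanish off $Z$ and have finite norm
$$\|v\|:=\sup_a\|\rho_av\|_{L^p(\mathbb C)} .$$
For such $v$, the convolution $E*v$ is continuous, periodic and in $W^{1,p}_{\rm loc}$, and $(E*v)_{\bar\zeta}=v$. Put $\mathcal Sv:=(E*v)_\zeta$.

The operator $v\mapsto\rho_a\mathcal Sv-\mathcal B(\rho_av)$ has kernel
$$\rho_a(\zeta)E'(\zeta-\zeta')+\frac{\rho_a(\zeta')}{\pi(\zeta-\zeta')^2}.$$
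Let $\zeta,\zeta'\in Z$ with $|x-a|\le2$. Then this kernel is
$$\ll|\zeta-\zeta'|^{-1}(1+|\zeta-\zeta'|)^{-2}.$$
Indeed, for $|\zeta-\zeta'|\le10$ the double poles cancel to first order, because $\rho_a$ is Lipschitz. Otherwise $\rho_a(\zeta')=0$ and the bound on $E'$ applies. Since $p>2$, Hölder's inequality gives $|\rho_a\mathcal Sv-\mathcal B(\rho_av)|\ll\|v\|$ at every such $\zeta$. These points occupy area at most $4\theta$, so
$$\|\mu\mathcal Sv\|\le\big(\kappa\|\mathcal B\|_p+O(\theta^{1/p})\big)\|v\| .$$

For small $\theta$ the operator $\mu\mathcal S$ is thus a contraction. Hence $v=\mu+\mu\mathcal Sv$ has a solution with $\|v\|\ll\theta^{1/p}$. The function $u=E*v$ solves the stated equation. By (4) and Hölder's inequality, $|u|\ll\theta^{1/p}\min\{1,e^{20y}\}$ for $y\le10$. All implied constants depend only on $\kappa$. ∎

The second lemma compensates for a very small deformation by a further deformation close to the punctures. We write $Y^\mu$ for the surface $Y$ with its complex structure changed by the Beltrami coefficient $\mu$.

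**Lemma 4.** *Let $\Phi$ have depth $m$ at $Y_0$. There are a compact neighbourhood $U$ of $Y_0$ and a constant $c>0$ such that the following holds for $Y\in U$ and $0<t<1$. If $\|\mu\|_\infty\le ct^{2m}$, then there is $\nu$, vanishing on $Y(1/t)$, with*
$$\|\nu\|_\infty\ll t^{-m}\|\mu\|_\infty\qquad\text{and}\qquad\Phi(Y^{\mu+\nu})=\Phi(Y).$$
*The constants depend only on $Y_0$, $\Phi$ and $m$.*

*Proof.* If $\varphi=\sum_{l\ge-1}c_lz^l\,dz^2$, then
$$\int_{|z|<t}|\varphi|\ge\frac{2\pi|c_l|\,t^{l+2}}{l+2}\qquad\text{for each }l .$$
The coefficients with $l\le m-2$ of the differentials $d\Phi_j$ vary continuously with $Y$. So the depth hypothesis gives, uniformly for $Y$ near $Y_0$,
$$\int_{Y\setminus Y(1/t)}\Big|\sum_j\alpha_j\,d\Phi_j\Big|\gg t^m|\alpha|\qquad(\alpha\in\mathbb C^b). \tag{5}$$

The map $\lambda\mapsto\Phi(Y^\lambda)$ is holomorphic and uniformly bounded on a ball of fixed radius in $L^\infty$. Hence
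$$\Phi(Y^\lambda)=\Phi(Y)+D\lambda+\mathcal E(\lambda),\qquad D\lambda=\Big(\int\lambda\,d\Phi_j\Big)_j,\qquad|\mathcal E(\lambda)|\ll\|\lambda\|_\infty^2,$$
with $\|D\|\le C_1$, say. By (5) and duality, $D$ has a linear right inverse $R$ of norm $O(t^{-m})$ whose values vanish on $Y(1/t)$.

If $c$ is small, the map $\xi\mapsto-D\mu-\mathcal E(\mu+R\xi)$ sends the ball $|\xi|\le2C_1\|\mu\|_\infty$ in $\mathbb C^b$ into itself. By Brouwer's theorem it has a fixed point $\xi$. Take $\nu=R\xi$. ∎

## 5. Proof of Theorem 3 (Realisation Principle)

Take $U$ as in Lemma 4 and inside the given neighbourhood. In each cusp write $z_k=e^{2\pi i\zeta/m}$, so that the cusp becomes $\{y>0\}\subset\mathcal C$.

A *lattice of mesh $\delta$* is a translate of $\delta(\mathbb Z+e^{i\pi/3}\mathbb Z)$ in $\mathcal C$, where $m/\delta$ is an integer. It triangulates $\mathcal C$ by equilateral triangles arranged in horizontal rows.

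Put $\eta=10^{-3}$. Let $M$ be a large absolute integer, to be fixed in §5.3. Let $H_1$ be large in terms of $Y_0$, $\Phi$, $m$ and $U$, and put $H_j=H_1+5(j-1)$.

### 5.1. The properties to be maintained

For each $j\ge1$ we construct an equilateral surface $S_j$, a surface $Y_j\in U$ and a homeomorphism $h_j:S_j\to Y_j$ with the following properties.

**(P1)** $\Phi(Y_j)=\Phi(Y_0)$.

**(P2)** Each of the $n$ ends of $S_j$ has a conformal coordinate $\zeta$ identifying it with $\{y>H_j-2\}\subset\mathcal C$. In this coordinate the triangles are those of a lattice of mesh at most $1/M$.

**(P3)** The map $h_j$ is conformal outside the sets $\{y\ge H_j+2\}$.

**(P4)** In each end, $|h_j(\zeta)-\zeta|\le\eta$ for $|y-H_j|<2$.

In (P4), the source carries the coordinate of (P2) and the target carries a suitably rotated cusp coordinate.

### 5.2. The first stage

By Strebel's theorem [St, §23], $Y_0$ is obtained by attaching $n$ flat half-infinite cylinders of circumference $m$, isometrically along their boundaries, to a finite metric graph. As in [MP], we pass to integer lengths.

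For large $L$, replace each edge length $\ell$ by $\lceil L\ell\rceil$. The cylinders now have integer circumferences $N_k=mL+O(1)$. Tiling them by unit equilateral triangles gives $S_1$. Rescale the flat coordinate on the $k$-th cylinder by $m/N_k$.

Define $G:S_1\to Y_0$ to be linear on each edge of the graph. In flat coordinates with suitable origins, it has the form $x\mapsto x+v(x)$ on the boundary of each cylinder, where $v$ and $v'$ are $O(1/L)$. Extend it by
$$\zeta\mapsto\zeta+\max\{0,1-y\}\,v(x).$$
The Beltrami coefficient $\mu$ of $G^{-1}$ is then $O(1/L)$.

On $Y_0$, the flat coordinate and the cusp coordinate differ by a constant plus $o(1)$ as $y\to\infty$. Translate the flat coordinates to remove the constant. If $H_1$ is large, then $G$ satisfies (P4) with $\eta/2$ in place of $\eta$, whatever the value of $L$.

Now take $L$ so large that Lemma 4 applies to $\mu$ with $t=e^{-2\pi(H_1+10)/m}$. Let $F:Y_0\to Y_1:=Y_0^{\mu+\nu}$ be the resulting map, and put $h_1=F\circ G$. Properties (P1) and (P3) hold by construction. For $L$ large we also have $Y_1\in U$ and (P2), and (P4) follows from Lemma 1.

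### 5.3. The inductive step

Suppose that stage $j$ is complete, and write $S,Y,h,H$ for its data. The first two operations below are performed in every end.

**Joining on a new lattice.** Let $\Lambda$ be the lattice in (P2), with mesh $\delta=m/N$. Choose a lattice $\Lambda'$ in the cusp of $Y$ with mesh
$$\delta'=\frac{m}{\max\{\lceil N/2\rceil,\,Mm\}}. \tag{6}$$
Then $\delta\le\delta'\le2\delta$ and $\delta'\le1/M$.

By (P4) and Cauchy's estimate, $|h'-1|\le2\eta$ for $|y-H|\le3/2$. Cutting off $h-\mathrm{id}$ gives a homeomorphism $\tilde h$ of $\mathcal C$ which equals $h$ for $|y-H|\le1$, and for which $\tilde h-\mathrm{id}$ is $4\eta$-Lipschitz. The curve $\Gamma:=\tilde h(\{y=H\})$ is a nearly horizontal graph. Put
$$V:=\tilde h\big(\Lambda\cap\{y\le H\}\big)\ \cup\ \{v\in\Lambda':v\text{ lies above }\Gamma,\ \operatorname{dist}(v,\Gamma)\ge\delta\}.$$

This set is $\delta/2$-separated and $10\delta$-dense in $\mathcal C$. Take a Delaunay triangulation of $V$. Its triangles have sides at least $\delta/2$ and circumradii at most $10\delta$, so their angles exceed an absolute positive constant.

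Any triple whose closed circumdisc contains no other point of $V$ spans a Delaunay triangle. This applies to the triangles of $\Lambda'$ lying at distance at least $5\delta$ above $\Gamma$. It also applies to the $\tilde h$-images of the vertex triples of triangles of $\Lambda$ in $\{y\le H-5\delta\}$. Indeed, every other lattice point is at least twice the circumradius away from the centre of a lattice triangle, and $\tilde h$ distorts distances by less than one per cent.

Choose a horizontal line of edges of $\Lambda$ at a height in $[H-6\delta,H-5\delta]$. The images of its vertices span a closed polygon made of Delaunay edges. Remove the part of $S$ above this line. In its place attach the Delaunay triangles above the polygon, each declared to be a unit equilateral triangle. This defines $S_{j+1}$.

Define $G:S_{j+1}\to Y$ as follows.

- On the new triangles, $G$ is affine.
- On the old triangles below the top retained row, $G=h$.
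- On that row, $G$ interpolates linearly in $y$ between $h$ and the piecewise affine map agreeing with $h$ at the vertices.

On the interpolating row, the derivative of $G$ is within $20\eta$ of the identity. So $G$ is a homeomorphism, and the Beltrami coefficient $\mu$ of $G^{-1}$ is bounded by an absolute constant $\kappa<1$. Moreover $\mu$ vanishes outside an $O(\delta)$-neighbourhood of the curves $\Gamma$.

Above this neighbourhood we use $G$ itself as the coordinate on $S_{j+1}$. This gives (P2) for $j+1$.

**Removing the dilatation.** The support of $\mu$ meets each vertical unit strip in area $O(1/M)$. We fix $M$ so large that this support lies in $\{|y-H|\le1\}$ and Lemma 3 applies, with $\eta/2$ in place of $\eta$. This choice is absolute. After translating by $iH$ we obtain $u$ with
$$u_{\bar\zeta}=\mu(1+u_\zeta),\qquad|u|\le\tfrac\eta2\min\{1,e^{20(y-H)}\}\quad(y\le H+10). \tag{7}$$

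Let $\chi(y)$ equal $1$ on $[1,H+8]$, vanish outside $[0,H+9]$, and be linear in between. Put $W(\zeta)=\zeta+\chi(y)u(\zeta)$.

In the two transition bands $u$ is holomorphic, and by (7) both $u$ and $u'$ are small there. So $W$ is quasiregular on $\mathcal C$. It is the identity near both ends, so it has degree one and is a homeomorphism. Extend these maps by the identity to a quasiconformal self-map $W$ of $Y$.

For $1\le y\le H+8$ the maps $W$ and $G^{-1}$ have the same Beltrami coefficient. So, outside the sets $\{y\ge H+8\}$, the map $W\circ G$ fails to be conformal only over the bands $\{0\le y\le1\}$. Let $\mu'$ be the Beltrami coefficient of $(W\circ G)^{-1}$ on the $W$-images of these bands, and zero elsewhere. By (7),
$$\|\mu'\|_\infty\ll e^{-20H}.$$

**Restoring $\Phi$.** Put $t=e^{-2\pi(H+10)/m}$, so that $t^{2m}\gg e^{-4\pi H}$. Since $20>4\pi$ and $H$ is large, Lemma 4 applies to $\mu'$. It gives $\nu$, supported in the sets $\{y\ge H+10\}$, with
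$$\|\mu'+\nu\|_\infty\ll e^{-(20-2\pi)H}\ll e^{-13H}. \tag{8}$$
Let $F:Y\to Y_{j+1}:=Y^{\mu'+\nu}$ be the corresponding map, and put
$$h_{j+1}:=F\circ W\circ G .$$

Property (P1) holds by Lemma 4. The map $h_{j+1}$ is conformal outside the sets $\{y\ge H+8\}$, which gives (P3). For $H+3<y<H+7$, Lemma 1 together with (7) and (8) gives
$$|h_{j+1}(\zeta)-\zeta|\le\eta/2+O(He^{-13H})\le\eta ,$$
which is (P4).

Finally, by (8) the distance from $Y_j$ to $Y_{j+1}$ is $O(e^{-13H_j})$. None of the implied constants depends on $j$ or on $H_1$. So if $H_1$ and $L$ are large, all the $Y_j$ lie in $U$. They converge to a surface $Y\in U$ with $\Phi(Y)=\Phi(Y_0)$.

### 5.4. The limit surface

Let $K_j$ be the compact part of $S_j$ obtained by cutting each end along a line of edges at a height in $[H_j-3/2,H_j-1]$. Later steps do not alter $K_j$, so $K_j\subset K_{j+1}$. The union $S=\bigcup_jK_j$ is an equilateral surface of genus $g$ with $n$ ends.

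In each end, $K_{j+1}\setminus K_j$ contains the flat band $\{H_j+1<y<H_j+3\}$, of modulus $2/m$. Hence every end is a puncture, and $S\in\mathcal M_{g,n}$.

Put $t_j=e^{-2\pi(H_j-2)/m}$. By (P3) and (P4), the map $h_j^{-1}$ embeds $Y_j(1/t_j)$ conformally in $K_j$ and exhibits $S$ as a $t_j$-continuation of $Y_j$. By Lemma 2, the distance from $S$ to $Y_j$ tends to zero. So $S$ is conformally equivalent to $Y$.

### 5.5. The growth estimate

By (6), every mesh equals $1/M$ after finitely many steps. From then on $K_{j+1}\setminus K_j$ has $O(nmM^2)$ triangles. So $K_j$ has at most $C_2nmj+O(1)$ triangles, with $C_2$ absolute.

For some $j_0$, the bands above with index at least $j_0$ lie in the cusp discs of $Y$. Grötzsch's inequality shows that the part of each cusp beyond $K_j$ is separated from $\{|z_k|=1\}$ by an annulus of modulus at least $2(j-j_0)/m$. By Grötzsch's modulus theorem, that part lies in
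$$\{|z_k|\le4e^{-4\pi(j-j_0)/m}\}.$$
Hence $Y(r)$ lies in the interior of $K_j$ for some $j\le\frac m{4\pi}\log r+O(1)$.

By (3), the Belyi function $f$ of $S$ satisfies $A(r,f)\le C_2nm^2\log r+O(1)$. Integrating proves Theorem 3. ∎

## 6. Obstructions to slower growth

It remains to prove (1) and the lower bound in Theorem 1.

### 6.1. From the characteristic to the tiles

**Lemma 5.** *Let $f$ be a Belyi function on $Y$ with $\liminf T(r,f)/\log^2r<s$. Then for infinitely many integers $j$, at most $12s(j+1)$ tiles meet $Y(e^j)$.*

*Proof.* Take a large $r$ with $T(r,f)\le s\log^2r$. We claim that every tile meeting $Y(r^{1/3})$ lies in $Y(r^{1/2})$.

Let $\gamma_a$ be the Green function of $\Omega_a$ with pole at $a$, extended by zero. Choose $\beta>0$ so small that the three sets $\{\gamma_a\ge\beta\}$ cover the sphere and all contain $\pm i$. Each tile is then the union of three path-connected pieces $\{\gamma_a\circ f\ge\beta\}$ with a common point.

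Use $\ell=\log(1/|z_k|)$ as the height in the cusps. If the claim fails, one such piece crosses an annulus of height $\frac1{12}\log r$ inside some cusp of $Y(r^{1/2})$. This piece lies in the open star $\Sigma$ of a vertex $v$ over $a$. Define $u=\gamma_a\circ f$ on $\Sigma$ and $u=0$ elsewhere. Then $u$ is subharmonic away from $v$. Choose a closed subannulus of height $\frac1{25}\log r$ that avoids $v$, and let $B(\ell)\ge\beta$ be the maximum of $u$ on its circle of height $\ell$.

With probability at least an absolute $c_1>0$, Brownian motion on the cylinder completes a loop around it before its height changes by $1$. Such a loop is essential in $Y$. It therefore leaves the disc $\Sigma$ and meets a zero of $u$. By optional stopping, at distance at least $1$ from the ends of the subannulus,
$$B(\ell)\le(1-c_1)\max_{|\ell'-\ell|\le1}B(\ell').$$
Iterating from the middle circle gives a point where $u\gg r^{c_2}$, with $c_2>0$ absolute, still at distance at least $1$ from the ends. By the sub-mean value property, the mean of $u$ over some circle of the subannulus is also $\gg r^{c_2}$.

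On the other hand, $\gamma_a$ is bounded apart from its logarithmic pole at $a$. So Nevanlinna's first main theorem in a punctured disc bounds this mean by $T(r,f)+O(\log r)$. This is a contradiction for large $r$, and the claim follows.

Each tile has spherical area $1/2$. Hence the number of tiles meeting $Y(r^{1/3})$ is at most
$$2A(r^{1/2},f)\le\frac{4T(r,f)}{\log r}\le4s\log r .$$
Take $j=\lfloor\frac13\log r\rfloor$. ∎

### 6.2. The lower bound in Theorem 1

We use a length–area argument, as in [Er]. Let $f$, $s$ and $j$ be as in Lemma 5, and give $Y$ the conformal metric in which the tiles are unit equilateral triangles.

Every point has a barycentric coordinate of at least $1/3$, and these coordinates are $2/\sqrt3$-Lipschitz. So a closed curve of length less than $1/4$ lies in an open star and is contractible. Each circle $\{|z_k|=\text{const}\}$ therefore has length at least $1/4$.

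By Cauchy–Schwarz, each annulus $\{e^{-j}<|z_k|<1\}$ has area at least $j/(32\pi)$. Thus
$$\frac{nj}{32\pi}\le\frac{\sqrt3}4\cdot12s(j+1)$$
for infinitely many $j$, which gives $s\ge n/600$. ∎

### 6.3. Proof of (1)

Fix a large integer $j$ and put $t=e^{-j}$. Consider all pairs $(Y,f)$ for which at most $12s(j+1)$ tiles meet $Y(1/t)$. Let $K$ be the union of these tiles. Its interior $K^\circ$ is connected and contains $Y(1/t)$.

Record the following data:

- how the tiles of $K$ are glued, and the values of $f$ at their vertices;
- for each $k$, one unglued edge $e_k$ on the boundary of the component of $X\setminus K$ that contains $p_k$.

The gluing is described by the dual ribbon graph, with a pendant edge for each unglued side. This graph is connected, has genus at most $g$, and has at most $36s(j+1)$ edges.

By Bender and Canfield [BC], the number of maps of fixed genus with $q$ edges is at most $12^q$ times a polynomial in $q$. The vertex values are determined by those on one tile, and there are only polynomially many choices of the $e_k$. Since $36\log12<100$, there are at most $e^{100sj}$ possible records.

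Suppose that $(Y,f)$ and $(Y',f')$ have the same record. We show that $Y'$ is a $t$-continuation of $Y$. Taking $f'^{-1}\circ f$ on corresponding tiles gives a conformal map $h:K^\circ\to K'^\circ$. The subsurface $h(Y(1))$ has genus $g$ and $n$ boundary curves. So its complement in the compact surface $X'$ consists of $n$ discs $D_k$, where $D_k$ is bounded by $h(\{|z_k|=1\})$.

The set $K^\circ\cap\{|z_k|<1\}$ is connected, so $h$ maps it into $D_k$. It has $e_k$ on its boundary, so $e_k'\subset D_k$. The component of $X'\setminus K'$ adjacent to $e_k'$ does not meet $\partial D_k$, and hence $p_k'\in D_k$. Thus each $D_k$ contains exactly one puncture, as required.

Fix $J\ge1$ and apply Lemma 2 to one surface with each record. The surfaces under consideration are covered by
$$\ll e^{(100s+nJ(J-1))j}$$
sets of diameter $O(e^{-Jj})$. By Lemma 5, every $Y$ with $\underline\sigma(Y)<s$ belongs to one of these sets for infinitely many $j$. Therefore
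$$\dim\{Y:\underline\sigma(Y)<s\}\le\frac{100s}J+n(J-1).$$
For $J=\lceil10\sqrt{s/n}\rceil$ the right side is at most $20\sqrt{ns}$. Applying this to every $s'>s$ proves (1). ∎

## 7. Final comments

### 7.1. The origin of the square

The two halves of the proof produce the factor $(g+n)^2/n$ in different ways.

In Section 6, the tiles meeting $Y(r)$ fix the $l$-th Laurent coefficient at each puncture to within $O(r^{-l})$. About $d/n$ coefficients per puncture are needed to account for the moduli. Summing over $l$, these tiles must carry information of order $(d^2/n)\log r$.

In Section 5, each end is a cylinder with a number of triangles around it proportional to $m\asymp(g+n)/n$. Such a cylinder contains a number of triangles proportional to $m^2$ per unit of modulus.

### 7.2. Exact constants

We have not tried to optimise the constants, and the value of $C$ given by the proof is very large. The argument does not decide whether $\underline\sigma$ and $\overline\sigma$ agree almost everywhere on $\mathcal M_{g,n}$, or whether they are almost everywhere constant. If both statements hold, the common value would be the counterpart, for a typical curve of type $(g,n)$, of Eremenko's constant $\sqrt3/(2\pi)$.
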